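# Sharp tails of the invariant density and the heat kernel for random walks in a balanced random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a random walk in a uniformly elliptic, balanced, i.i.d. environment on $\mathbb Z^d$, $d\ge2$, we determine the exact stochastic integrability of the invariant density $\rho$ and of the random constants in the Gaussian heat kernel bounds. For every nondegenerate law, $\mathbb E\exp(c\rho^p)<\infty$ for some $c>0$ if and only if $-d/\gamma_-\le p\le d/\gamma_+$. The numbers $\gamma_\pm$ depend only on the support of the law, and we compute them in closed form when $d=2$. Under a log-log condition on the law, which is also necessary when $d=2$, we find the logarithms of both tails up to constant factors. The upper bounds hold for all environments with a finite range of dependence.

## 1. Introduction

### 1.1 Setting

Fix $d\ge2$ and $\kappa>0$, and let $\Delta_\kappa=\{a\in\mathbb R^d: a_i\ge2\kappa,\ \sum_i a_i=1\}$. An environment is a map $a:\mathbb Z^d\to\Delta_\kappa$; in the notation of [GT1], $a=\omega/\operatorname{tr}\omega$. The walk jumps from $x$ to each of $x\pm e_i$ with probability $a_i(x)/2$. Its transition operator is $P=\mathrm{Id}+L$, where
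$$Lu(x)=\tfrac12\sum_i a_i(x)\,[u(x+e_i)+u(x-e_i)-2u(x)].$$
Let $p_t(x,y)$ be the kernel of $e^{tL}$.

Throughout, $K\subset\Delta_\kappa$ is a compact set with at least two points. We use two hypotheses on the law $\mathbb P$ of the environment. The second implies the first.

* **(FR)** The field $a$ is stationary, takes values in $K$, and has range of dependence $\ell\in\mathbb N$.
* **(IID)** The $a(x)$ are i.i.d. with law $\mu$, and $K=\operatorname{supp}\mu$.

By Lawler [La], the environment seen from the particle has an invariant probability measure equivalent to $\mathbb P$. Let $\rho(x)>0$ be its density, evaluated at the environment shifted by $x$. Then $\mathbb E\rho(0)=1$, and almost surely
$$\sum_x\rho(x)Lu(x)=0\qquad\text{for every finitely supported }u.\tag{1.1}$$
Write $B_r(z)=\{x\in\mathbb Z^d:|x-z|<r\}$, $B_r=B_r(0)$, $\rho(B)=\sum_{x\in B}\rho(x)$, and
$$\rho_r=\rho(B_r)/|B_r|,\qquad r\ge1.$$
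Thus $\rho_1=\rho(0)$, and $\rho_r\to1$ almost surely by the ergodic theorem. Finally, put $\mathfrak h(r,t)=\frac{r^2}{r\vee t}+r\log(\frac rt\vee1)$.

### 1.2 Previous results

The best known bounds on the lattice are due to Guo and Tran [GT1, Theorem 1]. Let $s_\kappa=2+\frac1{2\kappa}-d$. For each $\varepsilon>0$ they find a random variable $\mathcal H$ with $\mathbb E\exp(c\mathcal H^{d-\varepsilon})<\infty$ such that
$$c\,\mathcal H^{-s_\kappa}\le\rho(0)\le C\,\mathcal H^{d-1},$$
and they prove Gaussian bounds for $p_t(x,0)$ with the same two prefactors. In particular $\mathbb E\exp(c\rho(0)^p)<\infty$ for $-d/s_\kappa<p<d/(d-1)$. The original version treats i.i.d. environments, and the journal version allows a finite range of dependence.

In the continuum, Armstrong, Fehrman and Lin [AFL, §1.2] bound the invariant density between $c\mathcal Y^{-q}$ and $C\mathcal Y^{d-1-\delta}$. Here $q,\delta>0$ are unspecified exponents depending on the dimension and the ellipticity, and $\mathcal Y$ has stretched exponential moments of any prescribed order less than $d$. Typical fluctuations of spatial averages of the density are studied in [GT2], and in a degenerate continuum setting in [HM].

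To my knowledge, neither tail exponent was known for any nondegenerate law.

### 1.3 New results

Let $A_a=\sum_i a_i\partial_i^2$, and consider the two Bellman equations
$$\max_{a\in K}A_a\Phi_+=0,\qquad \min_{a\in K}A_a\Phi_-=0\qquad\text{in }\mathbb R^d\setminus\{0\}.\tag{1.2}$$
By Armstrong, Sirakov and Smart [ASS, Theorem 3 and Proposition 3.1], for each equation there is a unique $\alpha=\alpha_\pm>-1$ for which it has a viscosity solution $\Phi=\Phi_\pm$ satisfying, for all $t>0$,
$$\Phi(tx)=t^{-\alpha}\Phi(x)\ \text{ and }\ \alpha\Phi>0\quad(\text{if }\alpha\neq0),\qquad \Phi(tx)=\Phi(x)-\log t\quad(\text{if }\alpha=0).$$
This solution is unique up to a positive factor, or up to an additive constant if $\alpha=0$. By the Evans–Krylov theorem [CC, Theorem 6.6], it belongs to $C^{2,\sigma}_{\rm loc}(\mathbb R^d\setminus\{0\})$ for some $\sigma\in(0,1)$. Define
$$\gamma_+=(d-2)-\alpha_+,\qquad\gamma_-=\alpha_--(d-2).$$
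Theorem 3 below shows that $0<\gamma_+<d-1$ and $0<\gamma_-\le s_\kappa-2$.

**Theorem 1 (upper bounds).** *Assume* (FR). *There are constants $c,C>0$ depending only on $(d,K,\ell)$ and a random variable $\mathcal X\ge1$ with*
$$\mathbb P(\mathcal X>r)\le Ce^{-cr^d}\qquad(r>0)\tag{1.3}$$
*such that the following hold almost surely.*

(a) $c\,\mathcal X^{-\gamma_-}\le\rho(0)\le C\,\mathcal X^{\gamma_+}$.

(b) $c\,(\mathcal X\wedge r)^{-\gamma_-}\le\rho(0)/\rho_r\le C\,(\mathcal X\wedge r)^{\gamma_+}$ *for all $r\ge1$.*

(c) *For all $x\in\mathbb Z^d$ and $t>0$, with $\mathcal X_t=\mathcal X\wedge(1+\sqrt t)$,*
$$c\,\mathcal X_t^{-\gamma_-}(1+t)^{-d/2}e^{-C|x|^2/t}\le p_t(x,0)\le C\,\mathcal X_t^{\gamma_+}(1+t)^{-d/2}e^{-c\mathfrak h(|x|,t)}.$$

This strictly improves all three exponents of [GT1]: $d-\varepsilon$ becomes $d$, $d-1$ becomes $\gamma_+$, and $s_\kappa$ becomes $\gamma_-$. The choice $K=\Delta_\kappa$ gives constants that depend only on $(d,\kappa,\ell)$.

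The next theorem shows that these bounds are optimal for every nondegenerate i.i.d. law. Put $U_t=t^{d/2}p_t(0,0)$ and
$$I(\varepsilon)=\sup_{|v|=1}\Big(-\log\mu\{a:\ a\cdot v\ge\max_{b\in K}b\cdot v-\varepsilon\}\Big).$$
Consider the condition
$$\int_0^1\log(1+I(\varepsilon))\,d\varepsilon<\infty.\tag{LL}$$
It holds for every finitely supported law. More generally, it holds if for some $\theta<1$ and all small $\varepsilon$, every ball of radius $\varepsilon$ centred in $K$ has mass at least $\exp(-\exp(\varepsilon^{-\theta}))$.

**Theorem 2 (exact tails).** *Assume* (IID). *The following hold for both signs.*

(a) *As $\lambda\to\infty$,*
$$\mathbb P\big(\rho(0)^{\pm1}>\lambda\big)=\exp\big(-\lambda^{d/\gamma_\pm+o(1)}\big),$$
*and the same holds with $\sup_{t\ge1}U_t^{\pm1}$ in place of $\rho(0)^{\pm1}$. Moreover, $\mathbb E\exp(c\rho(0)^p)<\infty$ for some $c>0$ if and only if $-d/\gamma_-\le p\le d/\gamma_+$.*

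(b) *Under* (LL), *there are $c,C>0$ depending on $(d,\mu)$ such that, for all $r\ge1$ and $\lambda\ge C$,*
$$\exp\big(-Cr^d\lambda^{d/\gamma_\pm}\big)\le\mathbb P\big(\rho_r^{\pm1}>\lambda\big)\le\exp\big(-cr^d\lambda^{d/\gamma_\pm}\big).$$
*The bounds with $r=1$ also hold for $\mathbb P(U_t^{\pm1}>\lambda)$ whenever $C\le\lambda\le ct^{\gamma_\pm/2}$.*

(c) *If $d=2$ and* (LL) *fails, then $\lambda^{-d/\gamma_\pm}\log\mathbb P(\rho(0)^{\pm1}>\lambda)\to-\infty$.*

The restriction on $\lambda$ in (b) is needed, because $U_t^{\pm1}\le Ct^{\gamma_\pm/2}$ for $t\ge1$ by Theorem 1(c).

**Theorem 3 (the exponents).**

(a) *In every dimension,*
$$0<\gamma_+\le d-\frac1{1-2(d-1)\kappa},\qquad 0<\gamma_-\le\min\Big\{\frac1{2\kappa}-d,\ \frac{9d^3}{\sqrt\kappa}\Big\}.$$

(b) *If $d=2$ and $\Theta=\max_K(a_1/a_2)\big/\min_K(a_1/a_2)$, then*
$$\gamma_+=2-\frac{\pi}{2\arctan\Theta^{1/4}},\qquad\gamma_-=\frac{\pi}{2\arctan\Theta^{-1/4}}-2.$$

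**Example.** Let $d=2$ and let the $a_1(x)$ be i.i.d. with support $\{1/4,3/4\}$. Then $\Theta=9$, $\gamma_+=1/2$ and $\gamma_-=1$. Hence
$$-\log\mathbb P(\rho(0)>\lambda)\asymp\lambda^4,\qquad-\log\mathbb P(\rho(0)<1/\lambda)\asymp\lambda^2.$$
The exact range of $p$ is $[-2,4]$, whereas [GT1] gives $(-1/2,2)$.

### 1.4 Tools and method

Besides the facts already quoted, we use three published results.

**(F1) Discrete ABP inequality** [GPT, Lemmas 2.3 and 2.4]. If $R\ge1$, $Lv=-f\le0$ in $B_R$ and $v=0$ outside $B_R$, then $0\le v\le C(d,\kappa)R\,(\sum_{B_R}f^d)^{1/d}$.

**(F2) Algebraic ergodicity** [GPT, Theorem 1.2]. Assume (FR), let $\bar a=\mathbb E[\rho(0)a(0)]\in\Delta_\kappa$, and set
$$Z_n(x)=\max_i\Big|\frac1n\sum_{j=0}^{n-1}(P^ja_i)(x)-\bar a_i\Big|\in[0,1].$$
Then $\mathbb P(Z_n(0)\ge Cn^{-\beta})\le Ce^{-c\sqrt n}$, with $\beta,c,C>0$ depending on $(d,\kappa,\ell)$. We only use the consequence $\mathbb EZ_n(0)\le Cn^{-\beta}$.

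**(F3) Heat kernel bounds in terms of $\rho$** ([DG], in the form stated in [GT1, §1.3]). For ergodic environments, almost surely, for all $x$ and $t>0$,
$$\frac{c\rho(0)}{\rho(B_{\sqrt t})}e^{-C|x|^2/t}\le p_t(x,0)\le\frac{C\rho(0)}{\rho(B_{\sqrt t})}e^{-c\mathfrak h(|x|,t)},$$
with $c,C$ depending on $(d,\kappa)$.

The main new tool is a deterministic monotonicity formula for $\rho$ (Proposition 5), modelled on the monotonicity formula for minimal surfaces. Its remainder is explicit, so it gives both the upper and the lower tail bounds.

Several ideas come from earlier work. Armstrong and Zeitouni [AZ] showed that self-similar solutions of Bellman equations govern extremal small-ball probabilities of martingales. In Section 4, the combination of $n$-step averaging with the ABP inequality is a dual form of an argument of Berger presented in [GPT]. Reaching endpoint integrability by allowing summable errors across scales is familiar from divergence form equations [GNO]. The planar construction resembles the example of Piccinini and Spagnolo [PS].

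Constants depend only on $(d,K,\ell)$ until Section 5, where they may also depend on $\mu$. We write $f\asymp g$ if $cg\le f\le Cg$.

## 2. The exponents

A *gauge* is a positively 1-homogeneous function $N:\mathbb R^d\to[0,\infty)$ that is positive and $C^{2,\sigma}_{\rm loc}$ away from the origin, for some $\sigma>0$. For $a\in\Delta_\kappa$ and $x\ne0$, set
$$q_N(a,x)=\sum_i a_i(\partial_iN)^2,\qquad D_N(a,x)=\frac{A_a(N^2/2)}{q_N}=1+\frac{N\,A_aN}{q_N}.$$
Both functions are 0-homogeneous in $x$. Since $x\cdot\nabla N=N$, the function $q_N$ lies between two positive constants. Multiplying $N$ by a positive constant does not change $D_N$. For example,
$$N_a(x)=\Big(\sum_i x_i^2/a_i\Big)^{1/2}\quad\text{has}\quad q_{N_a}(a,\cdot)=1,\quad D_{N_a}(a,\cdot)=d.\tag{2.1}$$

Let $f_\nu(r)=r^{2-\nu}/(\nu-2)$ for $\nu\neq2$, and $f_2(r)=-\log r$. Since $f_\nu'(r)=-r^{1-\nu}$,
$$A_a[f_\nu(N)]=N^{-\nu}q_N\,(\nu-D_N).\tag{2.2}$$
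Put $\nu_\pm=\alpha_\pm+2=d\mp\gamma_\pm$. The homogeneity of $\Phi_\pm$ means that $\Phi_\pm=f_{\nu_\pm}(N_\pm)$ for gauges $N_\pm$. We normalize them so that $N_\pm(x)\ge|x|$. Define the *defect*
$$\mathcal E_\pm(a,x)=\pm\big(D_{N_\pm}(a,x)-\nu_\pm\big)=\mp\frac{N_\pm^{\nu_\pm}\,A_a\Phi_\pm}{q_{N_\pm}}.\tag{2.3}$$
By (1.2),
$$\min_{a\in K}\mathcal E_\pm(a,x)=0\qquad\text{for every }x\ne0.\tag{2.4}$$

### Proof of Theorem 3(a)

*Positivity.* Suppose that $\gamma_\pm\le0$ for one of the signs, and let $a\in K$. Then $\pm(d-D_{N_\pm})=\gamma_\pm-\mathcal E_\pm\le0$, so $\pm A_af_d(N_\pm)\le0$ by (2.2). Choose $t>0$ so that
$$w=\pm\big(f_d(N_\pm)-f_d(tN_a)\big)$$
is nonnegative and has a zero. By (2.1) and (2.2), $A_aw\le0$. The strong minimum principle on the connected set $\mathbb R^d\setminus\{0\}$ gives $w\equiv0$. Thus all the $N_a$ with $a\in K$ are proportional. As $\sum a_i=1$, this forces $K$ to be a single point, a contradiction.

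*Comparison.* For every gauge $N$,
$$\gamma_\pm\le\max_{a\in K,\ x\ne0}\ \pm\big(d-D_N(a,x)\big).\tag{2.5}$$
Indeed, scale $N$ so that $\pm(N_\pm-N)\ge0$, with equality at some $x_0\ne0$. At $x_0$ the values and gradients agree and the Hessians are ordered. Hence $\pm(D_{N_\pm}-D_N)(a,x_0)\ge0$ for all $a$. Choosing $a\in K$ with $\mathcal E_\pm(a,x_0)=0$ proves (2.5).

For $N=|x|$ we have $D_N=1/q_N$ and $2\kappa\le q_N\le1-2(d-1)\kappa$. This gives the bound on $\gamma_+$ and the first bound on $\gamma_-$.

*The bound of order $\kappa^{-1/2}$.* Let $T=(2\kappa)^{-1/2}\ge1$. Define a smooth even function $\psi$ by $\psi(0)=0$ and
$$\psi'(s)=T\tanh(T^{-1}\tan s)\quad(0\le s<\pi/2),\qquad\psi'(s)=T\quad(s\ge\pi/2).$$
The inequality $y\le\sinh y$ for $y\geq0$ gives $0\le\psi''\le1+(\psi')^2\le2T^2$. Define a gauge $N$ by $\sum_j\psi(x_j/N(x))=d\,\psi(2)$.

At a point where $N=1$, monotonicity and convexity of $\psi$ on $[0,\infty)$ give $2\le|x|_\infty\le2d$. Therefore
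$$S:=\sum_jx_j\psi'(x_j)\in[2T,2d^2T],\qquad Q:=\sum_ia_i\psi'(x_i)^2\ge2\kappa T^2=1.$$
Implicit differentiation gives $\partial_iN=\psi'(x_i)/S$, so $q_N=Q/S^2$, and
$$\partial_i^2N=\frac1S\sum_j\psi''(x_j)(\delta_{ij}-x_j\partial_iN)^2\le\frac2S\Big(1+\psi'(x_i)^2+8d^3T^2(\partial_iN)^2\Big).$$
Hence $D_N-1\le4S+16d^3T^2/S\le12d^3T\le9d^3\kappa^{-1/2}$. Now apply (2.5). ∎

### Proof of Theorem 3(b)

The set $K$ lies on a line. For the sign $+$, let $b$ and $b'$ be the points of $K$ with the largest and the smallest first coordinate, respectively. For the sign $-$, exchange them. Put
$$\xi=\sqrt{b_1/b_2},\qquad\xi'=\sqrt{b_2'/b_1'},\qquad\vartheta=\arctan\sqrt{\xi\xi'}=\arctan\Theta^{\pm1/4},\qquad\nu=\frac\pi{2\vartheta}.$$
Then $\nu>1$ and $\nu\ne2$. Cover $\mathbb R^2\setminus\{0\}$ by the double sectors
$$\Sigma=\{|x_2|\le\sqrt{\xi'/\xi}\,|x_1|\},\qquad\Sigma'=\{|x_2|\ge\sqrt{\xi'/\xi}\,|x_1|\}.$$
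Let $z=|x_1|+i\xi x_2$ on $\Sigma$ and $z'=|x_2|+i\xi'x_1$ on $\Sigma'$. The arguments of $z$ and $z'$ lie in $[-\vartheta,\vartheta]$, and have absolute value $\vartheta$ exactly on the four common boundary rays. For a constant $\tau>0$ to be chosen, define
$$\Phi=\frac{\operatorname{Re}z^{2-\nu}}{\nu-2}\ \text{ on }\Sigma,\qquad\Phi=\tau\,\frac{\operatorname{Re}(z')^{2-\nu}}{\nu-2}\ \text{ on }\Sigma'.$$
Since $|2-\nu|\vartheta=|2\vartheta-\pi/2|<\pi/2$, we have $(\nu-2)\Phi>0$.

On $\Sigma$,
$$\partial_1^2\Phi=(\nu-1)\operatorname{Re}z^{-\nu},\qquad\partial_2^2\Phi=-\xi^2\partial_1^2\Phi.$$
Because $\nu\vartheta=\pi/2$, the function $\partial_1^2\Phi$ is positive inside $\Sigma$ and zero on its boundary. On the boundary ray in the first quadrant, $\partial_1\partial_2\Phi=(\nu-1)\xi|z|^{-\nu}>0$. The symmetric statements hold on $\Sigma'$.

We can therefore choose $\tau>0$ so that the two Hessians agree on that ray. Since $\Phi$ is even in each variable, they then agree on all four rays. Euler's identities $(\nabla^2\Phi)x=(1-\nu)\nabla\Phi$ and $x\cdot\nabla\Phi=(2-\nu)\Phi$ show that the gradients and values agree as well. Thus $\Phi\in C^2(\mathbb R^2\setminus\{0\})$, and
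$$A_a\Phi=\frac{a_1-b_1}{b_2}\,\partial_1^2\Phi\ \text{ on }\Sigma,\qquad A_a\Phi=\frac{a_2-b_2'}{b_1'}\,\partial_2^2\Phi\ \text{ on }\Sigma'.\tag{2.6}$$
By the choice of $b$ and $b'$, the function $\Phi$ solves the corresponding equation in (1.2). Uniqueness gives $\nu_\pm=\nu$ and shows that $\Phi$ is a positive multiple of $\Phi_\pm$. ∎

We record a consequence of (2.3) and (2.6). If $d=2$, then for either sign and either extreme point $b^*$ of $K$, there is an open cone $\Gamma$ around a coordinate axis such that
$$\mathcal E_\pm(a,x)\ge c\,|a-b^*|\qquad(a\in K,\ x\in\Gamma).\tag{2.7}$$

## 3. A monotonicity formula

This section is deterministic. The environment $a:\mathbb Z^d\to K$ is arbitrary, and $\rho$ is any positive solution of (1.1). Fix a smooth function $\phi:[0,\infty)\to[0,1]$ with $\phi=1$ on $[0,\frac12]$ and $\phi=0$ on $[1,\infty)$.

The following estimates are lattice versions of results of Bauman [Ba] and of Fabes and Stroock [FS].

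**Lemma 4.** *There are $C,\delta>0$ depending on $(d,\kappa)$ such that, for $1\le r\le R$, $z\in\mathbb Z^d$ and $f\ge0$:*

(i) $\rho(B_{2R}(z))\le C\rho(B_R(z))$;

(ii) $\rho(B_r)\le C(r/R)^\delta\rho(B_R)$;

(iii) $\sum_{B_R}\rho f\le C\rho(B_R)\big(|B_R|^{-1}\sum_{B_R}f^d\big)^{1/d}$.

*Proof.* (i) We may take $z=0$. Let $w=R^2-|x|^2$ and $u=(w\vee0)^2$. Then $Lw=-1$, and $Lu\ge0$ outside $B_R$. For $x\in B_R$ and a neighbour $y$, the quantity
$$u(y)-u(x)-2w(x)\big(w(y)-w(x)\big)$$
is nonnegative by convexity, and equals $(w(y)-w(x))^2$ if $y\in B_R$. If $x\ne0$, moving a coordinate of largest modulus towards $0$ gives a neighbour with $w(y)-w(x)=2|x|_\infty-1\ge|x|/\sqrt d$. Hence $Lu\ge-2w+\kappa|x|^2/d$ in $B_R$. By (1.1),
$$\sum_{B_R}\rho(x)|x|^2\le\theta^2R^2\rho(B_R),\qquad\theta=\Big(\frac2{2+\kappa/d}\Big)^{1/2}<1.$$
Markov's inequality gives $\rho(B_{\sqrt\theta R})\ge(1-\theta)\rho(B_R)$. Iterating proves (i).

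(ii) Let $z=\lceil2r\rceil e_1$. Then $B_r(z)\subset B_{4r}\setminus B_r$ and $B_r\subset B_{4r}(z)$. By (i), $\rho(B_{4r})\ge(1+c)\rho(B_r)$. Iterating proves (ii).

(iii) Let $v$ solve $Lv=-f\mathbf 1_{B_R}$ in $B_{2R}$, with $v=0$ outside. By (F1), $V:=\max v\le CR(\sum_{B_R}f^d)^{1/d}$. Put $\chi(x)=\phi(|x|/2R)$ and $u=\min(v,V\chi)$.

At points of $B_{2R}$ where $u=v$, which include all of $B_R$, we have $Lu\le Lv$. At all other points $u=V\chi$, so $Lu\le VL\chi$. Therefore
$$Lu\le-f\mathbf 1_{B_R}+CVR^{-2}\mathbf 1_{B_{3R}}.$$
Now apply (1.1) and (i). ∎

For a gauge $N$, define the test function $W_N(y)=\int_{N(y)}^\infty t\phi(t)\,dt$. Its gradient is $-\phi(N)\nabla(N^2/2)$. It belongs to $C^{1,1}(\mathbb R^d)$, and away from the origin its Hessian satisfies
$$\nabla^2W_N=-\phi(N)\nabla^2(N^2/2)-N\phi'(N)\,\nabla N\otimes\nabla N,\tag{3.1}$$
$$A_aW_N=-q_N\big(N\phi'(N)+D_N\,\phi(N)\big).\tag{3.2}$$

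Fix a sign and write $N=N_\pm$. For $x\in\mathbb Z^d\setminus\{0\}$, put $q(x)=q_N(a(x),x)$ and $\mathcal E(x)=\mathcal E_\pm(a(x),x)\ge0$. Put $q(0)=1$ and $\mathcal E(0)=0$. For $s\ge1$ define
$$m(s)=\sum_x\rho(x)q(x)\phi\Big(\frac{N(x)}s\Big),\qquad\langle\mathcal E\rangle_s=\frac1{m(s)}\sum_x\rho(x)q(x)\phi\Big(\frac{N(x)}s\Big)\mathcal E(x).$$
Thus $\langle\mathcal E\rangle_s$ is a weighted average of the defect over $B_s$. By Lemma 4(i), $m(s)\asymp\rho(B_s)\asymp s^d\rho_s$.

**Proposition 5 (monotonicity formula).** *For $1\le r\le R$,*
$$\Big(\frac{\rho_r}{\rho_R}\Big)^{\pm1}\asymp\Big(\frac Rr\Big)^{\gamma_\pm}\exp\Big(-\int_r^R\langle\mathcal E\rangle_s\,\frac{ds}s\Big).\tag{3.3}$$
*In particular,*
$$c\,(R/r)^{-\gamma_-}\le\rho_r/\rho_R\le C\,(R/r)^{\gamma_+}.\tag{3.4}$$

*Proof.* Let $s\ge1$ and $u(x)=s^2W_N(x/s)$. This function vanishes for $|x|\ge s$. The matrices $\nabla^2(N^2/2)$ and $\nabla N\otimes\nabla N$ are 0-homogeneous and locally $C^\sigma$ away from the origin. By (3.1), $|\nabla^2u|\le C$ and
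$$|\nabla^2u(x)-\nabla^2u(y)|\le C(|x|^{-\sigma}+s^{-1})\qquad(|x|\ge2,\ |y-x|\le1).$$
The second difference of $u$ at $x$ in direction $e_i$ equals $\int_{-1}^1(1-|t|)\,\partial_i^2u(x+te_i)\,dt$. Using (3.2) and $D_N=\nu_\pm\pm\mathcal E$, we obtain for all $x\in\mathbb Z^d$
$$\Big|2Lu+q\Big(\frac Ns\phi'\Big(\frac Ns\Big)+(\nu_\pm\pm\mathcal E)\,\phi\Big(\frac Ns\Big)\Big)\Big|\le C(1+|x|)^{-\sigma}\mathbf 1_{B_{2s}}(x).$$
For $|x|<2$ this holds simply because all terms are bounded.

Multiply by $\rho(x)$ and sum over $x$. The term $Lu$ drops out by (1.1). Since $sm'(s)=-\sum\rho\,q\,(N/s)\phi'(N/s)$, we get
$$\big|sm'(s)-(\nu_\pm\pm\langle\mathcal E\rangle_s)\,m(s)\big|\le C\rho(B_{\sqrt s})+Cs^{-\sigma/2}\rho(B_{2s})\le C(s^{-\delta/2}+s^{-\sigma/2})\,m(s),$$
where the last step uses Lemma 4(i) and (ii). Divide by $sm(s)$ and integrate. The error is integrable on $[1,\infty)$, so
$$\Big|\log\frac{m(R)}{m(r)}-\nu_\pm\log\frac Rr\mp\int_r^R\langle\mathcal E\rangle_s\frac{ds}s\Big|\le C.$$
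As $m(s)\asymp s^d\rho_s$ and $\nu_\pm=d\mp\gamma_\pm$, this is (3.3). Then (3.4) follows from $\mathcal E\ge0$. ∎

## 4. The minimal scale and the proof of Theorem 1

**Proposition 6.** *Assume* (FR). *There is $C_0$ such that, for all $r\ge1$,*
$$\mathbb P\big(C_0^{-1}\le\rho_R\le C_0\ \text{ for all }R\ge r\big)\ge1-Ce^{-cr^d}.$$

*Proof.* **Step 1: a differential inequality.** Let $\bar N=N_{\bar a}$ be as in (2.1), so that $|x|\le\bar N(x)\le C|x|$. Put $W=W_{\bar N}$. This function is a quadratic polynomial near the origin. It is therefore smooth, with derivatives up to order three bounded by $C$, and it vanishes outside the unit ball. Let
$$M(R)=\sum_x\rho(x)\phi(\bar N(x)/R)\asymp\rho(B_R).$$
By (2.1) and (3.2),
$$\sum_x\rho(x)(A_{\bar a}W)(x/R)=RM'(R)-dM(R).$$
Applying (1.1) to $R^2W(\cdot/R)$ and using Taylor's formula gives
$$\Big|\sum_x\rho(x)(A_{a(x)}W)(x/R)\Big|\le CR^{-1}\rho(B_{2R}).$$
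Hence, with $g(x)=\sum_i(\bar a_i-a_i(x))(\partial_i^2W)(x/R)$,
$$\Big|RM'(R)-dM(R)-\sum\rho g\Big|\le CM(R)/R.$$

Let $n$ be an integer with $1\le n\le R$, and put $g_n=\frac1n\sum_{j<n}P^jg$. By (1.1), $\sum\rho g=\sum\rho g_n$. The walk moves a distance less than $n$ in fewer than $n$ steps, and $\partial_i^2W$ is Lipschitz. Therefore
$$|g_n|\le C(Z_n+n/R)\,\mathbf 1_{B_{2R}}.$$
Lemma 4 and the inequality $Z_n^d\le Z_n$ now give
$$\Big|\frac{RM'(R)}{M(R)}-d\Big|\le\frac{Cn}R+C\Big(\frac1{|B_{2R}|}\sum_{B_{2R}}Z_n\Big)^{1/d}.\tag{4.1}$$

**Step 2: concentration.** The field $Z_n$ is stationary, and $Z_n(x)$ depends only on the environment in $B_n(x)$. Split $\mathbb Z^d$ into its $J=(2n+\ell)^d$ residue classes modulo $2n+\ell$. Within each class the $Z_n(x)$ are independent. For a finite set $B$ and $t>0$, Hölder's inequality over the classes and Hoeffding's lemma give
$$\mathbb E\exp\Big(t\sum_B(Z_n-\mathbb EZ_n)\Big)\le\exp(t^2J|B|/8).$$
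Consequently,
$$\mathbb P\Big(\frac1{|B|}\sum_BZ_n>\mathbb EZ_n+\varepsilon\Big)\le\exp(-c\,\varepsilon^2|B|\,n^{-d}).\tag{4.2}$$

**Step 3: summing over scales.** For $k\ge0$ let $n_k=\lceil2^{k/4}\rceil\le 2^k$. It is important that $n_k$ does not depend on $r$. Let $Y_k$ be the average of $Z_{n_k}$ over $B_{2^{k+2}r}$. By (4.2), and since $\frac{3d}4-\frac12\ge1$,
$$\mathbb P\big(Y_k>\mathbb EZ_{n_k}+2^{-k/4}\big)\le\exp(-c\,2^kr^d).$$
With probability at least $1-Ce^{-cr^d}$, none of these events occurs. In that case (4.1) and (F2) give
$$\Big|\frac{RM'(R)}{M(R)}-d\Big|\le C2^{-ck}\qquad\text{for }2^kr\le R\le2^{k+1}r,\ k\ge0.$$
So $\log(R^{-d}M(R))$ has total variation at most $C$ on $[r,\infty)$. Hence $\rho_R\asymp\rho_{R'}$ for all $R,R'\ge r$. Let $R'\to\infty$ and use $\rho_{R'}\to1$. ∎

**Proof of Theorem 1.** Let $\mathcal X$ be the least integer $r\ge1$ such that $C_0^{-1}\le\rho_R\le C_0$ for all $R\ge r$. Proposition 6 gives (1.3). Applying (3.4) with $R=r\vee\mathcal X$ gives
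$$\rho_r^{\pm1}\le C\,(1\vee\mathcal X/r)^{\gamma_\pm}.\tag{4.3}$$
The case $r=1$ is (a). Since $\rho_r\asymp\rho_{r\wedge\mathcal X}$, (3.4) applied to the radii $1$ and $r\wedge\mathcal X$ gives (b). Finally, $\rho(B_{\sqrt t})\asymp(1+t)^{d/2}\rho_{1\vee\sqrt t}$, so (c) follows from (b) and (F3). ∎

## 5. Proof of Theorem 2

Assume (IID), fix a sign, and write $\gamma=\gamma_\pm$.

### 5.1 Upper bounds

By (4.3) and (1.3),
$$\mathbb P(\rho_r^{\pm1}>\lambda)\le\exp(-cr^d\lambda^{d/\gamma})\qquad(r\ge1,\ \lambda\ge C).\tag{5.1}$$
By (F3), $U_t\asymp\rho(0)/\rho_{\sqrt t}$ for $t\ge1$. Theorem 1(b) and the limit $\rho_r\to1$ then give
$$c\,\rho(0)^{\pm1}\le\sup_{t\ge1}U_t^{\pm1}\le C\mathcal X^\gamma.\tag{5.2}$$
This proves all the upper bounds in (a) and (b), without using (LL).

### 5.2 Lower bounds

We force the environment in a ball to have small defect, and then apply Proposition 5.

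**The cost of one site.** The function $I$ is nonincreasing and vanishes for $\varepsilon\ge2$. It is also finite. To see this, cover $K$ by finitely many open balls of radius $\varepsilon/2$ centred in $K$. Each has positive mass, and each set in the definition of $I(\varepsilon)$ contains one of them.

By (2.3) and (2.4), $\mathcal E_\pm(a,x)=-a\cdot v(x)/q_{N_\pm}(a,x)$, where $v$ is a bounded deterministic vector field with $\max_{a\in K}a\cdot v(x)=0$. Hence there is $C_1$ such that
$$\mathbb P\big(\mathcal E(x)\le C_1\varepsilon\big)\ge e^{-I(\varepsilon)}\qquad(x\in\mathbb Z^d,\ \varepsilon>0).\tag{5.3}$$
The variables $\mathcal E(x)$ are independent.

**Lemma 7.** *Let $0\le\eta<\gamma$. Suppose that for some $C_2$ and every $R\ge1$ there is an event $G_R$ with $\mathbb P(G_R)\ge e^{-C_2R^d}$ on which*
$$\int_r^R\langle\mathcal E\rangle_s\frac{ds}s\le\eta\log\frac Rr+C_2\qquad\text{for all }r\in[1,R].$$
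*Then, with constants depending also on $\eta$ and $C_2$, for all $r,\lambda\ge1$,*
$$\mathbb P(\rho_r^{\pm1}>\lambda)\ge\exp\big(-Cr^d\lambda^{d/(\gamma-\eta)}\big).$$
*The bound with $r=1$ also holds for $\mathbb P(U_t^{\pm1}>\lambda)$ if $1\le\lambda\le ct^{(\gamma-\eta)/2}$.*

*Proof.* By (1.3), there is a constant $\Lambda\ge1$ such that $\mathbb P(\mathcal X>\Lambda R)\le\frac12e^{-C_2R^d}$ for all $R\ge1$. This step uses the endpoint exponent $d$ in (1.3). The event $G_R\cap\{\mathcal X\le\Lambda R\}$ therefore has probability at least $\frac12e^{-C_2R^d}$.

On this event $\rho_s\asymp1$ for all $s\ge R$, by (4.3) with both signs. Proposition 5 then gives
$$\rho_r^{\pm1}\ge c(R/r)^{\gamma-\eta}\quad(1\le r\le R),\qquad U_t^{\pm1}\ge cR^{\gamma-\eta}\quad(t\ge R^2).$$
Take $R=r(C\lambda)^{1/(\gamma-\eta)}$ with $C$ large, and with $r=1$ for the second assertion. ∎

**Proof of (a).** Fix $\eta\in(0,\gamma)$ and let $G_R=\{\mathcal E\le\eta\text{ on }B_R\}$. By (5.3), Lemma 7 applies. Since $\eta$ is arbitrarily small, Lemma 7, (5.1) and (5.2) give the tail asymptotics. These rule out exponential moments for $p\notin[-d/\gamma_-,d/\gamma_+]$. For $p$ in this interval, including its endpoints, (5.1) gives $\mathbb E\exp(c\rho(0)^p)<\infty$ for small $c$. ∎

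**Proof of (b).** The idea is to demand a smaller defect near the centre of the ball, where there are few sites. For $k\ge0$ let
$$\varepsilon_k=\inf\{\varepsilon>0:I(\varepsilon)\le2^k\}.$$
This sequence is nonincreasing, and
$$\sum_k\varepsilon_k=\int_0^2\#\{k\ge0:2^k<I(\varepsilon)\}\,d\varepsilon.\tag{5.4}$$
The integrand differs from $\log_2(1+I(\varepsilon))$ by at most $1$. Thus (LL) is equivalent to $\sum\varepsilon_k<\infty$.

Put $\varepsilon_k'=\varepsilon_k+2^{-k}$, so that $I(\varepsilon'_k)\le2^k$. Let $G_R$ be the event that, for every $k\ge0$,
$$\mathcal E(x)\le C_1\varepsilon_k'\qquad\text{whenever }2^{-k-1}R\le|x|<2^{-k}R.$$
The $k$th shell contains at most $C(2^{-k}R)^d$ lattice points. By (5.3), and since $d\ge2$,
$$\mathbb P(G_R)\ge\exp\Big(-CR^d\sum_{k\ge0}2^{k-kd}\Big)\ge e^{-CR^d}.$$
The sequence $\varepsilon'_k$ decreases and $\mathcal E(0)=0$. So on $G_R$ we have $\langle\mathcal E\rangle_s\le C_1\varepsilon_k'$ for $1\le s\le2^{-k}R$. Hence
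$$\int_1^R\langle\mathcal E\rangle_s\frac{ds}s\le C_1\sum_k\varepsilon'_k<\infty,$$
uniformly in $R$. Lemma 7 applies with $\eta=0$. ∎

### 5.3 Proof of (c)

Let $d=2$ and suppose that (LL) fails. Every linear function attains its maximum over $K$ at one of the two extreme points $b,b'$. Therefore $I\le\max(I_b,I_{b'})$, where $I_b(\varepsilon)=-\log\mu\{|a-b|\le\varepsilon\}$. So (LL) also fails with $I_{b^*}$ in place of $I$, for some $b^*\in\{b,b'\}$.

Define $\varepsilon_k^*$ from $I_{b^*}$ as above. By (5.4), $\sum\varepsilon_k^*=\infty$. Since the sequence is nonincreasing, the numbers $\delta_k=\varepsilon^*_{3k}/2$ are positive and satisfy
$$\sum_k\delta_k=\infty,\qquad\mu\{|a-b^*|\le\delta_k\}\le e^{-8^k}.\tag{5.5}$$

Let $\Gamma$ be the cone in (2.7). There is $s_0\ge1$ such that, for $s\ge s_0$, the set $\Gamma\cap\{N_\pm\le s/2\}$ contains a ball of radius $cs\ge 1$ centred at a lattice point. By Lemma 4(i), the $\rho$-mass of this set is at least $2c_1\rho(B_{2s})$ for some $c_1>0$. By Lemma 4(iii), there is $c_2>0$ such that every subset of $B_{2s}$ with at most $c_2s^2$ points has $\rho$-mass at most $c_1\rho(B_{2s})$.

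Put $R_k=2^{-k}R$ and $S_k=\{x\in B_{2R_k}:|a(x)-b^*|\le\delta_k\}$. If $R_k\ge s_0$ and $|S_k|\le c_2R_k^2$, these two mass bounds and (2.7) give
$$\langle\mathcal E\rangle_s\ge c\,\delta_k\qquad\text{for }R_k\le s\le2R_k.\tag{5.6}$$
By (5.5) and a union bound over the subsets of $B_{2R_k}$, there is $k_0\ge1$ such that, for $k\ge k_0$ and $R_k\ge s_0$,
$$\mathbb P(|S_k|>c_2R_k^2)\le2^{CR_k^2}\exp(-c_28^kR_k^2)\le\exp(-c\,2^kR^2).\tag{5.7}$$

Fix integers $j'>j\ge k_0$ and let $R\ge2^{j'}s_0$. By (1.3) and (5.7), outside an event of probability at most $C\exp(-c2^jR^2)$ we have $\mathcal X\le2^{j/2}R$ and $|S_k|\le c_2R_k^2$ for all $j\le k\le j'$. In that case, Proposition 5 between the radii $1$ and $2^{j/2}R$, together with (5.6), gives
$$\rho(0)^{\pm1}\le C\,(2^{j/2}R)^\gamma\exp\Big(-c\sum_{k=j}^{j'}\delta_k\Big).$$
By (5.5), we can choose $j'$ depending on $j$ so that the right side is at most $R^\gamma$. Therefore
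$$\limsup_{R\to\infty}R^{-2}\log\mathbb P\big(\rho(0)^{\pm1}>R^\gamma\big)\le-c\,2^j,$$
with $c$ independent of $j$. Letting $j\to\infty$ completes the proof. ∎
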